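\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{Two surfaces determine a hyperbolic 3--manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every orientable, finite volume, hyperbolic 3--manifold $M$ has two virtual fibers such that another such manifold contains both surfaces exactly when it is covered by $M$. One surface never suffices. It follows that $M$ is determined up to isometry by its surface subgroups, which answers a question of McReynolds and Reid. We also show that the closed quasi-Fuchsian surfaces alone determine $M$.
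\end{abstract}

\section{Introduction}

The lengths of the closed geodesics of a hyperbolic 3--manifold say a great deal about it, but they do not determine it. For arithmetic manifolds they determine the commensurability class \cite{CHLR}, and examples going back to Vign\'eras \cite{Vig} show that they need not determine the isometry class. McReynolds and Reid proposed using surfaces in place of geodesics. For totally geodesic surfaces they found the same pair of phenomena \cite{MR1}.

In \cite{MR2} they considered all surface subgroups of the fundamental group, recorded up to conjugacy in $\PSL(2,\CC)$. They proved that the closed, orientable, hyperbolic 3--manifolds with a given set of surfaces are commensurable and finite in number. They asked whether two non-isometric manifolds can have the same surfaces with the same multiplicities. They also asked whether two such manifolds can have the same virtual fibers, and what happens in the presence of cusps.

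In this article we settle these three questions, and show that far less than the whole set of surfaces is needed. Informally, our main result reads as follows (see \S 2 for definitions and Theorem \ref{precise} for the precise form). All manifolds are orientable.

\begin{theorem}\label{main}
Every finite volume hyperbolic 3--manifold $M$ has two virtual fibers with the following property: a finite volume hyperbolic 3--manifold $N$ contains both of them if and only if $M$ covers $N$.
\end{theorem}

Thus $M$ is the unique manifold of largest volume containing these two surfaces. The statement is sharp. Any manifold covered by $M$ contains all the surfaces of $M$, and neither one surface nor any finite number of quasi-Fuchsian surfaces has the stated property (see the remarks in \S 4). The quasi-Fuchsian surfaces do suffice when taken all together. Write $\mathrm{S}(M)$, $\mathrm{S}_{vf}(M)$ and $\mathrm{S}_{qf}(M)$ for the sets of closed surfaces, virtual fibers and closed quasi-Fuchsian surfaces of $M$.

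\begin{theorem}\label{sets}
For finite volume hyperbolic 3--manifolds $M$ and $N$, the following are equivalent:
\[ \textup{(a)}\ M \text{ covers } N;\quad \textup{(b)}\ \mathrm{S}(M)\subset \mathrm{S}(N);\quad \textup{(c)}\ \mathrm{S}_{vf}(M)\subset \mathrm{S}_{vf}(N);\quad \textup{(d)}\ \mathrm{S}_{qf}(M)\subset \mathrm{S}_{qf}(N). \]
In particular, each of the three sets determines $M$ up to isometry.
\end{theorem}

The main new ingredient in Theorem \ref{main} is a refinement of the virtual fibering theorem.

\begin{theorem}\label{dense}
Let $M$ be a finite volume hyperbolic 3--manifold. Every epimorphism from $\pi_1(M)$ to a finite group remains surjective on some virtual fiber subgroup.
\end{theorem}

The closest earlier result that we know is a recent theorem of Lafont, Rao and Sun \cite{LRS}. Using good pants, they prove the statement of Theorem \ref{dense} with a closed quasi-Fuchsian subgroup in place of a virtual fiber. We use their theorem only in \S 5. In particular Theorem \ref{main}, and with it the isometry statement for closed manifolds, is independent of it.

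Our proof of Theorem \ref{dense} is cubical. We cut and reglue a special cover to obtain a special subgroup that surjects onto the given finite group. We then descend to a fibered cover along a tower of $p$--covers, using work of Agol \cite{Ag08} and Koberda--Suciu \cite{KS}. Surjectivity onto finite quotients does not by itself give Theorem \ref{main}, because the elements that conjugate the surfaces into $\pi_1(N)$ are unknown and so is the volume of $N$. In \S 4 we control the former by keeping a fixed free group in the construction, and the latter by means of a second fiber.

\section{Notation and Preliminaries}

We write $G=\PSL(2,\CC)$, and $M=\HH^3/\Gamma$ always denotes a finite volume hyperbolic 3--manifold. Other lattices in $G$ are allowed to have torsion. We say that $M$ \emph{covers} $\HH^3/\Lambda$ if $\Gamma$ is $G$--conjugate into $\Lambda$. Two subgroups of $G$ are \emph{commensurable} if their intersection has finite index in both. For a lattice $\Lambda$, the subgroup $\Lambda^{(2)}$ generated by all squares has finite index and contains $[\Lambda,\Lambda]$. We often use that the normalizer in $G$ of a non-elementary discrete group is discrete.

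Let $H<\Gamma$ have finite index. A nonzero class $\phi\in H^1(H;\QQ)$ is \emph{fibered} if a multiple of it is induced by a fibration $\HH^3/H\to S^1$. In that case $\ker\phi$ is a \emph{virtual fiber} of $\Gamma$; it is a punctured surface group if $M$ has cusps. The fibered classes form an open cone \cite{Th}.

Following \cite{MR2}, $\mathrm{S}(M)$ is the set of $G$--conjugacy classes of subgroups of $\Gamma$ isomorphic to the fundamental group of a closed orientable surface of genus at least two. The convex cocompact ones are the \emph{closed quasi-Fuchsian} subgroups, and their classes form $\mathrm{S}_{qf}(M)$. The classes of virtual fibers form $\mathrm{S}_{vf}(M)$. The \emph{full surface spectrum} of \cite{MR2} is $\mathrm{S}(M)$ with multiplicities, so Theorem \ref{sets} applies to it as well.

The next lemma is a form of the commensurability statement in \cite{MR2}.

\begin{lemma}\label{comm}
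A lattice $\Lambda$ that contains a virtual fiber $\Delta$ of $\Gamma$ is commensurable with $\Gamma$.
\end{lemma}

\begin{proof}
The group $\Delta$ is finitely generated and geometrically infinite. By tameness and the covering theorem \cite{Ag04,CG,Can}, some finite index subgroup $\Delta'<\Delta$ is a virtual fiber of a torsion-free finite index subgroup of $\Lambda$. Since $\Delta$ has finitely many subgroups of each index, $\Delta'$ is also normalized by a finite index subgroup of $\Gamma$. So the normalizer of $\Delta'$ is a discrete group containing finite index subgroups of both lattices.
\end{proof}

Suppose that $\Gamma$ acts freely and cocompactly on a CAT(0) cube complex $X$. We regard half-spaces as sets of vertices, and write $\h^*$ for the complement of $\h$. The \emph{carrier} $\cN(V)$ of a hyperplane $V$ is the union of the cubes that meet $V$. A \emph{chain} is a sequence of carriers in which consecutive terms share a vertex. The \emph{contact distance} $d(V,W)$ is the least $r$ for which there is a chain of $r+1$ carriers from $\cN(V)$ to $\cN(W)$. Two disjoint hyperplanes are \emph{strongly separated} if no hyperplane crosses both.

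Call $h\in\Gamma$ \emph{bad} if one of the following holds for some hyperplanes $V,W$:
\begin{itemize}
\item[(B1)] $h$ preserves $V$ and exchanges its sides;
\item[(B2)] $hV\ne V$ and $\cN(V)$ meets $\cN(hV)$;
\item[(B3)] $V$ crosses $W$, while $V$ and $hW$ are disjoint and have intersecting carriers.
\end{itemize}
A finite index subgroup $H$ has no bad element exactly when the hyperplanes of $X/H$ are embedded and two-sided, and neither self-osculate nor inter-osculate. Then $X/H$ is special, and $H$ embeds in a finitely generated right-angled Artin group \cite{HW}. The next two theorems collect what we need from the literature.

\begin{theorem}\label{cubes}
The group $\Gamma$ acts freely and cocompactly on a CAT(0) cube complex $X$ with the following properties.
\begin{itemize}
\item[(a)] There are three pairwise disjoint half-spaces.
\item[(b)] If $\kk\subset\h$ are half-spaces, then $\gamma\h\subsetneq\kk$ for some $\gamma\in\Gamma$.
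\item[(c)] Every half-space $\h$ satisfies $\h_1\subset\h\subset\h_2$ for some half-spaces $\h_1,\h_2$ bounded by strongly separated hyperplanes.
\item[(d)] Some finite index subgroup of $\Gamma$ has no bad element.
\item[(e)] If $d(V,W)>r\geq0$, there is a finite index subgroup $K<\Gamma$ with $d(V,kW)>r$ for all $k\in K$.
\end{itemize}
\end{theorem}

\begin{proof}
A free cocompact action exists by \cite{KM,BW} if $M$ is closed and by \cite[Cor 1.3]{CF} in general. Passing to the essential core \cite[\S 3]{CS}, we may assume that the action is essential.

There is no fixed point at infinity. Otherwise, take elements $g_n$ whose orbit points follow a ray to that point. The elements $g_n^{-1}sg_n$ are bounded for each generator $s$, so some $g_mg_n^{-1}\neq1$ is central, which is absurd. There is no invariant flat, since $\Gamma$ is not virtually abelian. Finally $X$ is irreducible by \cite[Cor I]{CS}, since $\Gamma$ is relatively hyperbolic and so its asymptotic cones have cut points \cite{DS}. Now (a), (b) and (c) are Theorem E, the Double Skewering Lemma and Proposition 5.1 of \cite{CS}.

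The action is virtually special by \cite[Thm 1.1]{Ag13} and \cite[Thm 1.2, Cor 1.3]{Rey}, and \cite[Prop 3.10]{HW} then gives (d). Part (e) is \cite[Cor 1.4(1)]{Sh}. It comes from the separability of products of hyperplane stabilizers, for which see also \cite{MM}.
\end{proof}

\begin{theorem}\label{tower}
Let $H<\Gamma$ be a finite index subgroup that embeds in a finitely generated right-angled Artin group. For every prime $p$ and every $b$, there is a normal subgroup $H'\lhd H$ of $p$--power index such that $\HH^3/H'$ fibers and $b_1(H')>b$.
\end{theorem}

\begin{proof}
By \cite[Prop 1.1, Lemma 2.1]{KS}, a right-angled Artin group $A$ has a descending chain of normal subgroups $A_j$ of $p$--power index and trivial intersection, such that $A_{j+1}$ contains the kernel of $A_j\to H_1(A_j;\QQ)$. The groups $H_j=H\cap A_j$ have the same properties in $H$, so they form a RFRS tower. Agol proved that all sufficiently deep terms of a RFRS tower fiber \cite[Thm 5.1]{Ag08}; the result is stated in this form in \cite[\S 1]{AS}.

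Let $R_j<H_{j+1}$ be the kernel of $H_j\to H_1(H_j;\QQ)$. If $b_1(H_{j+1})=b_1(H_j)$, then $R_{j+1}=R_j\cap H_{j+1}=R_j$. So if the nondecreasing sequence $b_1(H_j)$ were bounded, some $R_j$ would lie in every $H_i$. It would be trivial and $H_j$ would be abelian, which is false.
\end{proof}

\section{Proof of Theorem \ref{dense}}

We prove the following more precise statement. It is important later that $F$ does not depend on $K$.

\begin{theorem}\label{denseprecise}
There is a non-elementary subgroup $F<\Gamma$ with the following property. Let $K\lhd\Gamma$ have finite index, and let $p$ be a prime not dividing $[\Gamma:K]$. Then there is a virtual fiber $\Delta$ with $\Delta K=\Gamma$ that contains $[F',F']$ for some normal subgroup $F'\lhd F$ of $p$--power index.
\end{theorem}

Fix $X$ as in Theorem \ref{cubes}. We begin with a variation on the ping-pong arguments of \cite{CS,KaS}.

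\begin{lemma}\label{halfspaces}
There are pairwise disjoint half-spaces $\kk_1,\kk_2,\dots$ such that:
\begin{itemize}
\item[(a)] no chain of at most six carriers meets two of them;
\item[(b)] if $i\neq j$, every coset $gK$ of a finite index normal subgroup $K\lhd\Gamma$ contains an element $\gamma$ with $\gamma\kk_j^*\subset\kk_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Take pairwise disjoint half-spaces $\mathfrak a,\mathfrak b,\mathfrak c$ and an element $t$ with $t\mathfrak b^*\subset\mathfrak a$. Then $t^m\mathfrak c\subset\mathfrak a$ for $m\geq1$, so the half-spaces $\mathfrak c_m=t^m\mathfrak c$ are pairwise disjoint.

For each $m$, take $\h_1\subset\mathfrak c_m\subset\h_2$ as in Theorem \ref{cubes}(c) and $u\in\Gamma$ with $u\h_2\subsetneq\h_1$. Put $\kk_m=u^7\h_2$. The seven hyperplanes bounding $u\h_2,\dots,u^7\h_2$ are pairwise strongly separated, and each separates $\kk_m$ from $\mathfrak c_m^*$. A carrier contains edges dual to at most one of them. The union of a chain is connected, so (a) follows.

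For (b), we first find $l\neq j$ and $m\neq i$ with $g\kk_l\subset\kk_m^*$. Pick any $l\neq j$, and let $W$ bound $g\kk_l$. By (a), there is $m\neq i$ such that $\kk_m$ misses $\cN(W)$. As $\kk_m$ is connected, it lies on one side of $W$. If it lies in $g\kk_l^*$, we are done. If it lies in $g\kk_l$, we replace $l$ by any other index different from $j$.

By Theorem \ref{cubes}(b), there are $a,b\in\Gamma$ with $b\kk_j^*\subset\kk_l$ and $a\kk_m^*\subset\kk_i$. These inclusions persist for positive powers, so we may take $a,b\in K$. Then $\gamma=agb$ works.
\end{proof}

The heart of the matter is the next proposition.

\begin{proposition}\label{switch}
Suppose that $\gamma_1,\dots,\gamma_n\in\Gamma$ satisfy $\gamma_i\kk_{2i-1}^*\subset\kk_{2i}$. Then they lie in a finite index subgroup of $\Gamma$ that has no bad element.
\end{proposition}

\begin{proof}
Put $\gamma_{-i}=\gamma_i^{-1}$, $\h_{-i}=\kk_{2i-1}$ and $\h_i=\gamma_i\kk_{2i-1}^*$. Let $a,b$ range over $\pm1,\dots,\pm n$, and let $V_a$ bound $\h_a$. The $\h_a$ are pairwise disjoint, $\gamma_aV_{-a}=V_a$, and $d(V_a,V_b)\geq6$ for $a\neq b$.

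Let $D=\bigcap_a\h_a^*$, a convex set of vertices. If an edge is dual to $V_a$, its endpoint in $\h_a^*$ lies in $D$, for otherwise the edge would also be dual to another $V_b$. Fix $o\in D$. For $1\leq i\leq n$, choose an edge $e_i$ from a vertex $u_i\in D$ to a vertex $v_i\in\h_i$. Then $\gamma_i^{-1}v_i\in D$. Choose edge paths in $D$, say $\alpha_i$ from $o$ to $u_i$ and $\beta_i$ from $\gamma_i^{-1}v_i$ to $o$. They cross no $V_a$. By Theorem \ref{cubes}(d,e), there is a finite index normal subgroup $K\lhd\Gamma$ with no bad element such that
\begin{itemize}
\item[(K1)] $d(V_a,kV_b)\geq6$ for all $a\neq b$ and $k\in K$;
\item[(K2)] no $\alpha_i$ or $\beta_i$ crosses a $K$--translate of any $V_a$.
\end{itemize}

\smallskip\noindent\emph{The new cover.} Let $Y=X/K$ and $Z=X/\Gamma$, so that $\Gamma$ acts on $Y$ by deck transformations. An edge of $Y$ is \emph{marked}, of \emph{type} $a$, if it is dual to the image of $V_a$. By (K1) an edge has at most one type. As $K$ is normal, $\gamma_a^{-1}$ carries the edges of type $a$ bijectively to those of type $-a$.

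Define the \emph{switched lift} to $Y$ of an edge path in $Z$ as follows. Lift the path edge by edge, but on crossing an edge of type $a$, in either direction, apply $\gamma_a^{-1}$ to the current vertex before going on. Suppose that the types met are $a_1,\dots,a_s$, and that the ordinary lift with the same initial vertex ends at $y'$. Then the switched lift ends at
\begin{equation}\label{end}
\gamma_{a_s}^{-1}\cdots\gamma_{a_1}^{-1}y'.
\end{equation}

The switched lift of an edge followed by its reverse is closed, since the types met are either none or $a,-a$. The same holds for the boundary of a square. Indeed, two adjacent edges of a square $\sigma$ of $Y$ cannot both be marked, by (K1) and because no element of $K$ satisfies (B2). If $\sigma$ has two opposite edges of type $a$, the corresponding edges of $\gamma_a^{-1}\sigma$ have type $-a$ and its other edges are unmarked. The switched lift therefore jumps from $\sigma$ to $\gamma_a^{-1}\sigma$ and back.

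Hence switched lifting is the path lifting of a finite cover $Y'\to Z$ having the same vertices as $Y$. Let $H<\Gamma$ be the subgroup corresponding to the component of $Y'$ based at the image of $o$.

The element $\gamma_i$ is represented by the image in $Z$ of the path $\alpha_i\cdot e_i\cdot\gamma_i\beta_i$. By (K2), its switched lift follows the images in $Y$ of $\alpha_i$ and $e_i$, jumps to the image of $\gamma_i^{-1}v_i$, and returns to its starting point along the image of $\beta_i$. So $\gamma_i\in H$.

\smallskip\noindent\emph{There is no bad element in $H$.} Suppose that $h\in H$ is bad. Then some vertex $x$ is joined to $hx$ by an edge path $\tilde c$ lying in the union of two intersecting carriers. In case (B1) take $x\in\cN(V)$. In case (B2) take $x$ with $hx\in\cN(V)\cap\cN(hV)$, so that $x\in\cN(V)$. In case (B3) take $x$ with $hx\in\cN(V)\cap\cN(hW)$, so that $x\in\cN(W)$.

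Let $c$ be the image of $\tilde c$ in $Z$. Since $h\in H$, the loop $c$ has a closed switched lift, starting at some vertex $y$. Let $a_1,\dots,a_s$ be the types that it meets. The switched lift of $c^2$ from $y$ then meets the types $a_1,\dots,a_s,a_1,\dots,a_s$. Consider the part of this lift between two consecutive marked edges, of types $a$ and $b$. It is an ordinary lift of a subpath of $c^2$, so it is the image of a $\Gamma$--translate of a subpath of $\tilde c\cdot h\tilde c$. That translate lies in a connected union of four carriers, and it joins $k\cN(V_{-a})$ to $k'\cN(V_b)$ for some $k,k'\in K$. Thus $d(kV_{-a},k'V_b)\leq5$, and (K1) forces $b=-a$.

So the types alternate cyclically. Hence $s$ is even and the product in \eqref{end} is trivial. The ordinary lift of $c$ at $y$ is therefore closed. As $Y\to Z$ is regular, $h\in K$. But $K$ has no bad element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{denseprecise}]
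Choose $\gamma_1,\gamma_2$ with $\gamma_i\kk_{2i-1}^*\subset\kk_{2i}$, and let $F=\langle\gamma_1,\gamma_2\rangle$. By ping-pong $F$ is free of rank two, hence non-elementary.

Now let $K$ and $p$ be given, and put $Q=\Gamma/K$. By Lemma \ref{halfspaces}(b), we can choose $\gamma_3,\dots,\gamma_n$ satisfying the hypothesis of Proposition \ref{switch} and representing all elements of $Q$. We obtain a finite index subgroup $H$ that contains $F$, surjects onto $Q$, and embeds in a right-angled Artin group. Take $H'\lhd H$ from Theorem \ref{tower} with $b_1(H')>|Q|$. Since $p$ does not divide $|Q|$, the group $H'$ also surjects onto $Q$.

Let $L=H^1(H';\ZZ)$. For each prime $\ell$ dividing $|Q|$, at most $|Q|$ homomorphisms $H'\to\ZZ/\ell$ factor through $Q$, whereas $|L/\ell L|>|Q|$. By the Chinese remainder theorem, there is a coset of $|Q|L$ in $L$ consisting of classes $\phi$ such that $\phi \bmod \ell$ does not factor through $Q$ for any of these $\ell$. A nonempty open cone meets every coset, so we may take $\phi$ fibered. Put $\Delta=\ker\phi$.

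If the image of $\Delta$ in $Q$ were proper, the quotient of $Q$ by that image would be a nontrivial quotient of the cyclic group $\phi(H')$. Then $\phi\bmod\ell$ would factor through $Q$ for some prime $\ell$ dividing $|Q|$. Hence $\Delta K=\Gamma$. Finally, $\Delta$ contains $[F',F']$ for $F'=F\cap H'$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Here is the precise form of Theorem \ref{main}. It allows $N$ to be an orbifold.

\begin{theorem}\label{precise}
There are virtual fibers $\Delta_1,\Delta_2<\Gamma$ such that every lattice in $G$ containing a conjugate of $\Delta_1$ and a conjugate of $\Delta_2$ contains a conjugate of $\Gamma$.
\end{theorem}

We first confine the lattices that can contain the groups supplied by Theorem \ref{denseprecise}.

\begin{lemma}\label{envelope}
Let $F<\Gamma$ be non-elementary. There are a finite set $\cM(F)$ of lattices commensurable with $\Gamma$ and a number $p(F)$ with the following property. Let $p>p(F)$ be prime, and let $F'\lhd F$ have $p$--power index (possibly $F'=F$). Then every lattice $\Lambda$ that is commensurable with $\Gamma$ and contains $[F',F']$ lies in a member of $\cM(F)$.
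\end{lemma}

\begin{proof}
If $\Gamma$ is non-arithmetic, its commensurator is a lattice \cite{Mar}, and we let this be the only member of $\cM(F)$.

Suppose that $\Gamma$ is arithmetic; we refer to \cite[Ch 3, 8]{MacR} for the following facts. Let $k$ be the invariant trace field, $R$ its ring of integers, and $A\subset M_2(\CC)$ the invariant quaternion algebra. For any lattice $\Lambda$ commensurable with $\Gamma$, the $R$--span $\cO\Lambda$ of the preimage of $\Lambda^{(2)}$ in $\SL(2,\CC)$ is an order of $A$, and $\Lambda$ normalizes it. The normalizer in $G$ of any order is a lattice commensurable with $\Gamma$.

Put $\cO=\cO\Gamma$. For an integer $m\geq1$, only finitely many orders contain $m\cO$, since they all lie in the dual of $m\cO$ under the trace form. It is therefore enough to find $m$ and $p(F)$, depending only on $F$, such that $m\cO\subset\cO\Lambda$ for every $\Lambda$ as in the statement.

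Let $E$ and $E'$ be the preimages in $\SL(2,\CC)$ of $F\cap\Gamma^{(2)}$ and $F'\cap\Gamma^{(2)}$. Then $E\subset\cO^\times$, and $E/E'$ is a finite $p$--group. Write $D^j$ for the terms of the derived series. Since $\Lambda^{(2)}\supset[\Lambda,\Lambda]\supset D^2F'$, the order $\cO\Lambda$ contains $\cO'=R[D^2E']$.

By a theorem of Zassenhaus \cite[Ch 3]{Weh}, there is $d\geq2$ such that solvable subgroups of $\GL_2$ over any field have derived length at most $d$. The group $D^dE$ is non-elementary, so it spans $A$ over $k$. Choose $m$ such that $m\cO\subset R[D^dE]$, and such that $\cO/\q\cO\cong M_2(R/\q)$ for every prime $\q$ of $R$ not dividing $m$. Let $p(F)$ be the order of $(\cO/m^2\cO)^\times$. We check that $m\cO\subset\cO'$ locally at each prime $\q$.

Suppose that $\q\mid m$. As $p>p(F)$, the groups $E$ and $E'$ have the same image in $(\cO/m^2\cO)^\times$, and hence so do $D^2E$ and $D^2E'$. Thus $m\cO\subset\cO'+m^2\cO$. Nakayama's lemma gives $m\cO_\q\subset\cO'_\q$.

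Suppose that $\q\nmid m$. The image of $D^dE$ spans $M_2(R/\q)$, so it is nontrivial, and the image of $E$ is not solvable. Since $E/E'$ is solvable, the image of $D^2E'$ is not solvable either. It is therefore absolutely irreducible, and it spans $M_2(R/\q)$ by Burnside's theorem. Nakayama's lemma gives $\cO'_\q=\cO_\q$.
\end{proof}

It follows that a single fiber is enough once the volume is bounded.

\begin{proposition}\label{bounded}
For every $v>0$, there is a virtual fiber $\Delta<\Gamma$ such that every lattice of covolume at most $v$ that contains $\Delta$ contains $\Gamma$.
\end{proposition}

\begin{proof}
Let $F$ be as in Theorem \ref{denseprecise}. The members of $\cM(F)$ have only finitely many subgroups of covolume at most $v$. Choose a finite index subgroup $K\lhd\Gamma$ contained in all of them. Apply Theorem \ref{denseprecise} to $K$ and a prime $p>\max\{p(F),[\Gamma:K]\}$ to obtain $\Delta$.

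Let $\Lambda\supset\Delta$ be a lattice of covolume at most $v$. By Lemmas \ref{comm} and \ref{envelope}, it lies in a member of $\cM(F)$. So it contains $K$, and therefore it contains $\Delta K=\Gamma$.
\end{proof}

No single fiber can bound the volume, because of cyclic covers. However, a well chosen fiber traps all the lattices of large covolume that contain it.

\begin{proposition}\label{trap}
There are a virtual fiber $\Delta<\Gamma$ and a number $v$ with the following property. Every lattice of covolume greater than $v$ that contains $\Delta$ lies in a lattice that has covolume at most $v$ and contains no conjugate of $\Gamma$.
\end{proposition}

\begin{proof}
By Theorems \ref{cubes}(d) and \ref{tower}, there is a finite index subgroup $H<\Gamma$ such that $\HH^3/H$ fibers and $b_1(H)>b_1(\Gamma^{(2)})$. Write $\cM(H)=\{\Lambda_1,\dots,\Lambda_s\}$, and choose finite index subgroups $K_j\lhd\Lambda_j$ contained in $H$. For $\phi\in H^1(H;\QQ)$, let $\phi_j$ be its restriction to $K_j$. The finite group $\Lambda_j/K_j$ acts on $H^1(K_j;\QQ)$.

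Consider the finitely many pairs $(j,L)$ such that $K_j\leq L\leq\Lambda_j$ and $L$ contains a conjugate of $\Gamma^{(2)}$. For each pair, the classes $\phi$ with $\phi_j$ fixed by $L$ form a subspace of dimension at most
\[ \dim H^1(K_j;\QQ)^L=b_1(L)\leq b_1(\Gamma^{(2)})<b_1(H). \]
Choose a fibered class $\phi$ outside these subspaces, and put $\Delta=\ker\phi$.

Let $C_j$ be the stabilizer in $\Lambda_j$ of the line $\QQ\phi_j$. It contains $K_j$, and it acts on the line by $\pm1$. If $C_j$ contained a conjugate of $\Gamma$, the stabilizer of $\phi_j$ would contain a conjugate of $\Gamma^{(2)}$, contrary to the choice of $\phi$.

For $\lambda\in\Lambda_j\setminus C_j$, the class $\phi_j$ is nonzero on $\lambda(\ker\phi_j)\lambda^{-1}$. Hence
\[ B_{j,\lambda}=(\ker\phi_j)\cdot\lambda(\ker\phi_j)\lambda^{-1} \]
has finite index in $K_j$. This group depends only on $j$ and the coset $\lambda K_j$. Let $v$ be the largest covolume among the finitely many groups $B_{j,\lambda}$ and $C_j$.

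Let $\Lambda\supset\Delta$ be a lattice. Since $\Delta\supset[H,H]$, Lemmas \ref{comm} and \ref{envelope} give $\Lambda\leq\Lambda_j$ for some $j$. If $\Lambda$ has an element $\lambda\notin C_j$, then it contains $B_{j,\lambda}$ and has covolume at most $v$. Otherwise $\Lambda\leq C_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Take $\Delta_1$ and $v$ from Proposition \ref{trap}. Then take $\Delta_2$ from Proposition \ref{bounded} for this $v$. Let $\Lambda$ be a lattice containing conjugates of both. After conjugating $\Lambda$, we have $\Delta_1<\Lambda$ and $g\Delta_2g^{-1}<\Lambda$ for some $g\in G$.

By the choice of $\Delta_2$, every lattice of covolume at most $v$ that contains $\Lambda$ contains $g\Gamma g^{-1}$. By the choice of $\Delta_1$, this rules out the possibility that $\Lambda$ has covolume greater than $v$. So $\Lambda$ itself contains $g\Gamma g^{-1}$.
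\end{proof}

\noindent\textbf{Remarks:} (1) The number two is optimal. Finitely generated subgroups of $\Gamma$ are separable \cite{Ag13,Wi}. So any one surface subgroup lies in a proper finite index subgroup, and $M$ does not cover the corresponding manifold, which has larger volume. The same objection applies to any finite set of quasi-Fuchsian subgroups. By Klein combination, suitable conjugates of them generate a subgroup of infinite index.

\smallskip\noindent(2) Finitely many surfaces identify $M$ exactly. The manifold $M$ covers only finitely many manifolds, itself included. Let $\mathcal F$ consist of the two surfaces given by Theorem \ref{main} for each of them. If $N$ contains the same members of $\mathcal F$ as $M$, then $M$ covers $N$. But then $M$ contains the two surfaces chosen for $N$, so $N$ covers $M$, and the two are isometric.

\smallskip\noindent(3) The proof gives no bound on the genera of $\Delta_1$ and $\Delta_2$.

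\section{The case of quasi-Fuchsian surfaces}

In this section we prove the following result and deduce Theorem \ref{sets}. For cusped $M$, it shows that punctured surfaces can be dispensed with.

\begin{theorem}\label{qf}
Let $\Lambda<G$ be a lattice. If every closed quasi-Fuchsian subgroup of $\Gamma$ is conjugate into $\Lambda$, then $\Gamma$ is conjugate into $\Lambda$.
\end{theorem}

Throughout, $S,S',S'',T$ denote closed quasi-Fuchsian subgroups of $\Gamma$. Their limit sets $\Lim(S),\dots$ are Jordan curves. We use three known results.
\begin{itemize}
\item[(Q1)] Any two disjoint closed round discs in $\partial\HH^3$ are separated by some $\Lim(S)$ (\cite{KM}, \cite[Thm 1.1]{CF}).
\item[(Q2)] The group $S\cap S'$ is finitely generated, with limit set $\Lim(S)\cap\Lim(S')$ \cite{SS}.
\item[(Q3)] For every finite index subgroup $K\lhd\Gamma$, there is $S$ with $SK=\Gamma$ \cite[Thm 1.1]{LRS}.
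\end{itemize}
We say that $S$ and $S'$ \emph{cross} if their limit sets meet and are distinct. In that case $S\cap S'$ is nontrivial and has infinite index in both. Call a subgroup of $S$ \emph{partial} if it is finitely generated, non-elementary and of infinite index. For $F<\Gamma$, let $\cL(F)$ be the set of conjugates of $\Lambda$ that contain $F$.

\begin{lemma}\label{finiteL}
If $F$ is non-elementary, then $\cL(F)$ is finite. Every partial subgroup of $S$ lies in a partial subgroup $F$ with $\cL(F)=\cL(S)$.
\end{lemma}

\begin{proof}
Take loxodromic elements $a,b\in F$ with no common fixed point, and a point $o$ on the axis of $a$. Suppose that $g^{-1}Fg<\Lambda$. There are finitely many closed geodesics of a given length in $\HH^3/\Lambda$. So after changing $g$ within $g\Lambda$, we may assume that $g^{-1}o$ lies in a fixed compact set. Then there are finitely many possibilities for the pair $g^{-1}ag,\ g^{-1}bg\in\Lambda$, and this pair determines $g$.

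For the second claim, choose a partial subgroup $F$ containing the given one with $|\cL(F)|$ least. Each member of $\cL(F)$ then contains every $s\in S$ for which $\langle F,s\rangle$ has infinite index in $S$. It suffices to show that these elements generate $S$.

View $S$ as a Fuchsian group, and choose an open arc $I$ of the circle that is disjoint from its translates under $F\setminus\{1\}$. Given $g\in S$, choose nontrivial $a,b\in S$ whose attracting and repelling fixed points $a^\pm,b^\pm$ lie in $I$ and satisfy $a^+\neq b^-$ and $gb^+\neq a^-$. For large $n$, each of $s=a^n,\ b^n,\ a^ngb^n$ maps the complement of a subarc of $I$ into a disjoint subarc of $I$. By ping-pong, $\langle F,s\rangle=F*\langle s\rangle$ is free, and so has infinite index. These three elements generate a group containing $g$.
\end{proof}

The next lemma is in the tradition of the cut and cross-join construction of \cite{CLR} and the combination theorem of \cite{BC}.

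\begin{lemma}\label{glue}
Suppose that $S$ and $S'$ cross, and let $F<S$ and $F'<S'$ be partial. Then some closed quasi-Fuchsian subgroup $T<\Gamma$ contains an $S$--conjugate of $F$ and an $S'$--conjugate of $F'$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ act as Fuchsian groups on hyperbolic planes $\Pi$ and $\Pi'$. Choose continuous equivariant maps $f\colon\Pi\to\HH^3$ and $f'\colon\Pi'\to\HH^3$; they are quasi-isometric embeddings. Put $J=S\cap S'$, and let $C\subset\Pi$ be the convex hull of the limit set of $J$. This is a geodesic if $J$ is cyclic. The closed half-planes complementary to $C$ fall into finitely many $J$--orbits, with representatives $P_j$. The stabilizer of $P_j$ in $J$ is an infinite cyclic group $\langle c_j\rangle$.

\smallskip\noindent\emph{Local models.} For each $j$, rescale $\Pi'$ so that $c_j$ has the same translation length on $\Pi$ and $\Pi'$. Let $P_j^\pm$ be the two half-planes of $\Pi'$ bounded by the axis of $c_j$. Join $P_j$ to $P_j^\pm$ by a flat strip of width one, $c_j$--equivariantly, to form a CAT(0) plane $B_j^\pm$. Extend $f$ and $f'$ equivariantly over the strip.

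The resulting map $B_j^\pm\to\HH^3$ is a quasi-isometric embedding. To see this, we only need to bound the distance from $f(x)$ to $f'(y)$ from below, for $x\in P_j$ and $y\in P_j^\pm$. Translating by a power of $c_j$, we may assume that $x$ projects to a fixed compact segment of $\partial P_j$, containing a base point $x_0$. The images of such points $x$ accumulate only on a compact subset of $\Lim(S)\setminus\Lim(J)$, which misses $\Lim(S')$ by (Q2). So the Gromov product of $f(x)$ and $f'(y)$ at $f(x_0)$ is uniformly bounded. Up to an additive constant, the distance from $f(x)$ to $f'(y)$ is then the sum of their distances to $f(x_0)$, which gives the required linear lower bound.

Fix quasi-isometry constants valid for $f$, for the rescalings of $f'$, and for these finitely many maps. There is $r$ such that a path in $\HH^3$ is a uniform quasi-geodesic whenever its restriction to each interval of length $r$ is a quasi-geodesic with these constants \cite[Ch 3]{CDP}.

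\smallskip\noindent\emph{Covers.} There is a finite cover of $\Pi/S$ in which the $r$--neighborhood $C_r/J$ of $C/J$ and the convex core of a conjugate of $F$ embed disjointly. Indeed, choose a half-plane $P$ disjoint from $C_r$ and from its translates under $J\setminus\{1\}$. Choose a half-plane $P'$ disjoint from the convex hull of the limit set of $F$ and from its translates under $F\setminus\{1\}$. Take $s\in S$ mapping the complement of $P'$ into $P$. By ping-pong, the two compact sets embed disjointly in $\Pi/\langle J,sFs^{-1}\rangle$. By Scott's theorem \cite{Sc}, they do so in a finite cover of $\Pi/S$.

Cut this cover along $C/J$, discarding the interior of $C/J$, and let $Y$ be the component containing the core of $sFs^{-1}$. Its boundary is a nonempty union of curves $\partial P_j/\langle c_j\rangle$, with disjoint collars of width $r$. For each $j$ that occurs, apply the same argument to $\langle c_j\rangle$ and $F'$ in the rescaled $\Pi'$. We obtain a finite cover of $\Pi'/S'$ in which $c_j$ is a simple closed geodesic with an embedded $r$--neighborhood that misses the core of a conjugate of $F'$. Cut it along $c_j$ to get a surface $Y_j$ with two boundary curves, labelled $\pm$ according to the adjacent half-plane $P_j^\pm$.

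\smallskip\noindent\emph{Gluing.} Take two oppositely oriented copies $Y^\pm$ of $Y$. For each $j$, join the $j$th boundary curve of $Y^\pm$ to the $\pm$ boundary curve of $Y_j$ by the flat cylinder in $B_j^\pm/\langle c_j\rangle$. The result is a closed, orientable, locally CAT(0) surface with a map to $M$. Let $\Sigma$ be a component containing one of the cores coming from $F'$. The piece containing that core is joined by a cylinder to a copy of $Y$.

A local geodesic of length $r$ in $\Sigma$ either stays in one hyperbolic piece or stays within distance $r$ of a cylinder. In either case it lifts to a geodesic in $\Pi$, in a rescaled $\Pi'$, or in some $B_j^\pm$. By the choice of $r$, the universal cover of $\Sigma$ therefore embeds quasi-isometrically in $\HH^3$. So $\pi_1(\Sigma)$ injects onto a closed quasi-Fuchsian subgroup $T<\Gamma$. Base $\Sigma$ on the cylinder just mentioned, and lift so that the two adjacent pieces are mapped by $f$ and $f'$. The stabilizers in $T$ of these lifted pieces are subgroups of $S$ and $S'$ containing the required conjugates.
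\end{proof}

\begin{proof}[Proof of Theorem \ref{qf}]
By hypothesis and Lemma \ref{finiteL}, every $\cL(S)$ is finite and nonempty. Call $S$ \emph{minimal} if $|\cL(S)|$ is least possible. We first prove the following.

\smallskip\noindent$(*)$ \emph{Let $S$ be minimal, let $S'$ cross $S$, and let $F_0<S'$ be partial. Then $\cL(S)\subset\cL(S')$, and some $T$ with $\cL(T)=\cL(S)$ contains an $S'$--conjugate of $F_0$.}

\smallskip
Choose partial subgroups $F<S$ and $F_0\leq F'<S'$ with $\cL(F)=\cL(S)$ and $\cL(F')=\cL(S')$. These equalities persist when $F$ is conjugated in $S$ and $F'$ is conjugated in $S'$. So the group $T$ of Lemma \ref{glue} satisfies $\cL(T)\subset\cL(S)\cap\cL(S')$. Minimality gives $(*)$.

Now fix a minimal $S$, and let $S''$ be arbitrary. Choose four distinct points $x,y\in\Lim(S)$ and $x'',y''\in\Lim(S'')$. Exchanging $x''$ and $y''$ if necessary, we may assume that the geodesics $xx''$ and $yy''$ are disjoint. Then the pairs $\{x,x''\}$ and $\{y,y''\}$ lie in disjoint closed round discs. By (Q1), some $S'$ crosses both $S$ and $S''$.

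Let $F_0<S'$ be generated by a nontrivial element of $S'\cap S''$ and an element with a fixed point outside $\Lim(S'')$. It is non-elementary and has two generators, so it is partial. By $(*)$, we have $\cL(S)\subset\cL(S')$, and there is a minimal $T$ with $\cL(T)=\cL(S)$ that contains $sF_0s^{-1}$ for some $s\in S'$. By the choice of $F_0$, the group $T$ crosses $sS''s^{-1}$. Applying $(*)$ to $T$, we see that every member of $\cL(S)$ contains $sS''s^{-1}$. It also contains $s$, and so it contains $S''$.

Thus $\cL(S)$ is exactly the set of conjugates of $\Lambda$ that contain all closed quasi-Fuchsian subgroups of $\Gamma$. This finite set is invariant under conjugation by $\Gamma$. So a member $\Lambda'$ of it is normalized by a finite index subgroup of $\Gamma$. Since $\Lambda'$ has finite index in its normalizer, it contains a finite index subgroup $K\lhd\Gamma$. By (Q3), $\Lambda'$ contains $\Gamma$.
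\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
Clearly (a) implies (b) and (c), and (b) implies (d). Theorem \ref{precise} shows that (c) implies (a), and Theorem \ref{qf} shows that (d) implies (a). When $M$ is closed, its virtual fibers are closed surfaces, so Theorem \ref{precise} also shows directly that (b) implies (a). Finally, two finite volume manifolds that cover each other have the same volume, and so are isometric.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ag04} I.~Agol, \emph{Tameness of hyperbolic 3--manifolds}, arXiv:math/0405568.
\bibitem{Ag08} I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.
\bibitem{Ag13} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.
\bibitem{AS} I.~Agol and M.~Stover, \emph{Congruence RFRS towers}, arXiv:1912.10283.
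\bibitem{BC} M.~Baker and D.~Cooper, \emph{A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3--manifolds}, J. Topol. \textbf{1} (2008), 603--642.
\bibitem{BW} N.~Bergeron and D.~T.~Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. \textbf{134} (2012), 843--859.
\bibitem{CG} D.~Calegari and D.~Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3--manifolds}, J. Amer. Math. Soc. \textbf{19} (2006), 385--446.
\bibitem{Can} R.~D.~Canary, \emph{A covering theorem for hyperbolic 3--manifolds and its applications}, Topology \textbf{35} (1996), 751--778.
\bibitem{CS} P.-E.~Caprace and M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. \textbf{21} (2011), 851--891.
\bibitem{CHLR} T.~Chinburg, E.~Hamilton, D.~D.~Long and A.~W.~Reid, \emph{Geodesics and commensurability classes of arithmetic hyperbolic 3--manifolds}, Duke Math. J. \textbf{145} (2008), 25--44.
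\bibitem{CF} D.~Cooper and D.~Futer, \emph{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3--manifolds}, Geom. Topol. \textbf{23} (2019), 241--298.
\bibitem{CLR} D.~Cooper, D.~D.~Long and A.~W.~Reid, \emph{Bundles and finite foliations}, Invent. Math. \textbf{118} (1994), 255--283.
\bibitem{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. \textbf{1441}, Springer, 1990.
\bibitem{DS} C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology \textbf{44} (2005), 959--1058.
\bibitem{HW} F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.
\bibitem{KM} J.~Kahn and V.~Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. \textbf{175} (2012), 1127--1190.
\bibitem{KaS} A.~Kar and M.~Sageev, \emph{Ping pong on CAT(0) cube complexes}, arXiv:1507.05744.
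\bibitem{KS} T.~Koberda and A.~I.~Suciu, \emph{Residually finite rationally $p$ groups}, Commun. Contemp. Math. \textbf{22} (2020); arXiv:1604.02010.
\bibitem{LRS} J.-F.~Lafont, Z.~Rao and H.~Sun, \emph{Surface subgroups with prescribed finite quotients}, preprint (2026), arXiv:2611.13458.
\bibitem{MacR} C.~Maclachlan and A.~W.~Reid, \emph{The Arithmetic of Hyperbolic 3--Manifolds}, Grad. Texts in Math. \textbf{219}, Springer, 2003.
\bibitem{Mar} G.~A.~Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.
\bibitem{MR1} D.~B.~McReynolds and A.~W.~Reid, \emph{The genus spectrum of a hyperbolic 3--manifold}, Math. Res. Lett. \textbf{21} (2014), 169--185.
\bibitem{MR2} D.~B.~McReynolds and A.~W.~Reid, \emph{Determining hyperbolic 3--manifolds by their surfaces}, arXiv:1511.00222.
\bibitem{MM} A.~Minasyan and L.~Mineh, \emph{Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, arXiv:2207.03362.
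\bibitem{Rey} E.~Oreg\'on-Reyes, \emph{On cubulated relatively hyperbolic groups}, Geom. Topol. \textbf{27} (2023); arXiv:2003.12702.
\bibitem{Sc} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. \textbf{17} (1978), 555--565; correction, \textbf{32} (1985), 217--220.
\bibitem{Sh} S.~Shepherd, \emph{Product separability for special cube complexes}, arXiv:2412.08248.
\bibitem{SS} P.~Susskind and G.~A.~Swarup, \emph{Limit sets of geometrically finite hyperbolic groups}, Amer. J. Math. \textbf{114} (1992), 233--250.
\bibitem{Th} W.~P.~Thurston, \emph{A norm for the homology of 3--manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.
\bibitem{Vig} M.-F.~Vign\'eras, \emph{Vari\'et\'es riemanniennes isospectrales et non isom\'etriques}, Ann. of Math. \textbf{112} (1980), 21--32.
\bibitem{Weh} B.~A.~F.~Wehrfritz, \emph{Infinite Linear Groups}, Springer, 1973.
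\bibitem{Wi} D.~T.~Wise, \emph{The Structure of Groups with a Quasiconvex Hierarchy}, Ann. of Math. Stud. \textbf{209}, Princeton Univ. Press, 2021.
\end{thebibliography}

\end{document}
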